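# Optimal error estimates for minimizing movements on the Hellinger–Kantorovich and Spherical Hellinger–Kantorovich spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laschos and Mielke proved that the minimizing movement scheme of a geodesically semiconvex internal energy converges to an EVI flow on the Hellinger–Kantorovich space and on its sphere. The available error bound has order $1/2$ in the time step. We prove order $1$ for every energy covered by their theorem and every initial measure of finite slope, without density bounds or regularity assumptions. If the integrand has a finite derivative at $0$, we also determine the rate for arbitrary initial measures. The missing generalized geodesics are replaced by a discrete EVI for the Gaussian Hellinger–Kantorovich distance. We also characterize the semiconvex internal energies on the sphere.

## 1 Introduction

Let $X\subset\mathbb R^d$ be compact and convex with nonempty interior. The Hellinger–Kantorovich distance $\mathsf{HK}$ on the finite nonnegative measures $\mathcal M(X)$ goes back to [CPSV18, KMV16, LMS18]. Its spherical version $\mathsf{SHK}=2\arcsin(\mathsf{HK}/2)$ on the probability measures $\mathcal P(X)$ comes from [LaM19]. We write $(\mathcal X,\mathsf d)$ for either space and consider

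$$\mathsf E(\mu)=\int_XE(c)\,dx+E'_\infty\,\mu^s(X),\qquad \mu=c\,dx+\mu^s,\qquad E'_\infty=\lim_{c\to\infty}E(c)/c,$$

where $\mu^s$ is the singular part of $\mu$.

**Assumption A.** The function $E:[0,\infty)\to\mathbb R$ is convex and continuous with $E(0)=0$, and $\mathsf E$ is geodesically $\lambda$-convex on $(\mathcal X,\mathsf d)$ for some $\lambda\le0$.

The minimizing movement (MM) scheme with step $\tau$ is

$$\mu_n\in\operatorname*{argmin}_{\mu\in\mathcal X}\Big\{\frac{\mathsf d^2(\mu_{n-1},\mu)}{2\tau}+\mathsf E(\mu)\Big\}.$$

Let $\mu^\tau$ be any piecewise geodesic curve with $\mu^\tau(n\tau)=\mu_n$.

The main theorem of Laschos and Mielke [LaM26] provides, for every $\mu_0\in\mathcal X$, a unique solution $\mathsf S_t\mu_0$ of the Evolutionary Variational Inequality (EVI)

$$\frac{d^+}{dt}\frac12\mathsf d^2(\mathsf S_t\mu_0,\nu)+\frac\lambda2\mathsf d^2(\mathsf S_t\mu_0,\nu)\le\mathsf E(\nu)-\mathsf E(\mathsf S_t\mu_0)\qquad\text{for all }\nu\in\mathcal X .$$

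It also shows that $\mu^\tau(t)\to\mathsf S_t\mu_0$ if $\mu_0$ has a density between two positive constants. Laschos [Las26a] corrects some steps of the proof and extends the convergence to data of finite energy.

For data of finite metric slope $|\partial\mathsf E|(\mu_0)$, the theory of Muratori and Savaré [MuS20, Sec. 5] bounds the error by $C\sqrt\tau$. The same order is obtained in [Las26b] for general semiconvex functionals on $(\mathcal M(X),\mathsf{HK})$ when $\operatorname{diam}X<\pi/2$.

Call $E$ *regular* if $E'(0)=\lim_{c\downarrow0}E(c)/c$ is finite, and *singular* otherwise. Under Assumption A, singular $E$ occur only for $d\le2$ (Section 5). Fix $T>0$ and set

$$\mathrm{err}(\tau)=\sup_{t\le T}\mathsf d(\mu^\tau(t),\mathsf S_t\mu_0),\qquad \omega(\tau)=\sup_{t\le\tau}\mathsf d(\mathsf S_t\mu_0,\mu_0).$$

**Main Result.** *Let Assumption A hold on $(\mathcal M(X),\mathsf{HK})$ or on $(\mathcal P(X),\mathsf{SHK})$.*

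*(a) If $|\partial\mathsf E|(\mu_0)<\infty$, then $\mathrm{err}(\tau)=O(\tau)$.*

*(b) If $E$ is regular, there are $C,\eta>0$, depending only on $X,E,T$, such that for every $\mu_0\in\mathcal X$*

$$\mathrm{err}(\tau)\le C\,\omega(\tau)\qquad\text{whenever }\tau\le\eta\text{ and }\omega(\tau)\le\eta .$$

*In particular $\mathrm{err}(\tau)\le C\tau|\partial\mathsf E|(\mu_0)$ for small $\tau$, and $\mathrm{err}(\tau)=o(\sqrt\tau)$ if $\mathsf E(\mu_0)<\infty$. For singular $E$ the same holds for all $\mu_0\ge\delta\,dx$, with constants depending also on $\delta>0$.*

*(c) In the situation of (b), and for $0<\alpha<1$, one has $\mathrm{err}(\tau)=O(\tau^\alpha)$ if and only if $\omega(\tau)=O(\tau^\alpha)$.*

**Example 1.1.** Order $1$ cannot be improved. For $E(c)=c$ and $\mathsf d=\mathsf{HK}$ we have $\mu_n=(1+2\tau)^{-2n}\mu_0$ and $\mathsf S_t\mu_0=e^{-4t}\mu_0$. At $t=n\tau$ their distance is asymptotic to $2\tau te^{-2t}\mu_0(X)^{1/2}$.

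Order $1$ is classical in Hilbert spaces, see [NSV00]. In the Wasserstein space it follows from convexity along generalized geodesics [AGS08, Chs. 4 and 9]. As pointed out in [LaM26], no such curves are known for unbalanced transport.

We keep the idea from [AGS08] of composing two optimal maps through the previous iterate, but we take them from different transport problems. The step of the scheme is optimal for $\mathsf{HK}$, while the map to the observer $\nu$ is optimal for the Gaussian Hellinger–Kantorovich distance. The resulting errors are controlled by the convexity defect of the step, and these defects are summable.

**Open Question 1.2.** Does (b) hold for singular $E$ without a lower density bound? For such data we prove only (a).

Section 2 collects preliminaries and Section 3 analyzes one step. Section 4 proves the discrete EVI, Section 5 gives density bounds for singular $E$, and Section 6 completes the proof. Appendix A characterizes semiconvexity for $\mathsf{SHK}$, which answers the open question of [LaM26] for the energies above.

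## 2 The metric spaces and the energies

### 2.1 Notation and preliminaries

Put $\cos_+r=\cos\min\{r,\pi/2\}$ and $k(y)=e^{-|y|^2/2}$. By [LMS18, Sec. 7],

$$\mathsf{HK}^2(\mu_0,\mu_1)=\min_\Pi\int\big(r_0^2+r_1^2-2r_0r_1\cos_+|x_0-x_1|\big)\,d\Pi,\tag{2.1}$$

where $\Pi$ ranges over the measures on $(X\times[0,\infty))^2$ with $(x_i)_\#(r_i^2\Pi)=\mu_i$. The Gaussian Hellinger–Kantorovich distance $\mathsf G$ of [LMS18, Sec. 7.8] is obtained by replacing $\cos_+|x_0-x_1|$ with $k(x_0-x_1)$. Comparing the kernels gives

$$\mathsf G^2\le\mathsf{HK}^2\le2\mathsf G^2 .$$

Both distances metrize weak convergence, $\mathsf{HK}^2$ is jointly convex, and $\mathsf E$ is lower semicontinuous. With $m_i=\mu_i(X)$ and $h=\mathsf{HK}(\mu_0,\mu_1)$,

$$h\ge|\sqrt{m_0}-\sqrt{m_1}|,\qquad \mathsf{HK}^2(\mu_0,t^2\mu_1)=m_0+t^2m_1-t(m_0+m_1-h^2).\tag{2.2}$$

For a continuous $a>0$ let $a^\dagger(x_0)=\max_{x\in X}\cos_+^2|x-x_0|/a(x)$. Since $a^\dagger(x_0)r_0^2+a(x_1)r_1^2\ge2r_0r_1\cos_+|x_0-x_1|$, we have

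$$\mathsf{HK}^2(\mu_0,\mu_1)\ge\int(1-a^\dagger)\,d\mu_0+\int(1-a)\,d\mu_1.\tag{2.3}$$

We use the optimality conditions for $\mathsf G$ in the following form [LMS18, Secs. 6 and 7.8].

**Lemma 2.1.** *Let $\mu_0,\nu$ have densities between two positive constants. There is a convex $\varphi:\mathbb R^d\to\mathbb R$ whose gradient takes values in $X$ and is essentially injective on $X$, such that $u=e^{2\varphi-|x|^2}$ and $y=\nabla\varphi-\mathrm{id}$ satisfy*

$$\nu=(\nabla\varphi)_\#\big(u^2k(y)^{-2}\mu_0\big),\qquad \mathsf G^2(\mu_0,\nu)=\mu_0(X)+\nu(X)-2\int u\,d\mu_0 .$$

Since $\nabla\log u=2y$ is bounded on $X$, the first identity gives $u^2\le C(X)\,\nu(X)/\mu_0(X)$ there.

### 2.2 Geodesic semiconvexity and spherical steps

Let $N_E(\rho,\gamma)=(\rho/\gamma)^dE(\gamma^{d+2}/\rho^d)$. By [LMS23, Sec. 7], $\mathsf E$ is $(-2\Lambda)$-convex for $\mathsf{HK}$ if and only if $N_E+\Lambda\gamma^2$ is convex on $(0,\infty)^2$. The monotonicity in $\rho$ required there is automatic for convex $E$.

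By Proposition A.1, such a $\Lambda$ also exists under Assumption A for $\mathsf{SHK}$. In that case $E'_\infty<\infty$, so $\mathsf E$ is bounded on $\mathcal P(X)$.

**Lemma 2.2.** *Let $\mu_1$ be an $\mathsf{SHK}$ step from $\mu_0$ of length $\vartheta$, and let $\tau'=\tau\sin\vartheta/\vartheta$. Then $\mu_1$ minimizes $\mathsf{HK}^2(\mu_0,\mu)/(2\tau')+\mathsf E(\mu)-\ell\mu(X)$ over $\mathcal M(X)$ for some $|\ell|\le\ell_0(X,E)$.*

*Proof.* The function $\mathsf{SHK}^2$ is an increasing $C^1$ function of $\mathsf{HK}^2$, with derivative $\vartheta/\sin\vartheta$ at $\mu_1$. Testing with $(1-t)\mu_1+t\nu$ and letting $t\downarrow0$ shows that $\mu_1$ minimizes $\mathsf{HK}^2(\mu_0,\cdot)/(2\tau')+\mathsf E$ over $\mathcal P(X)$.

The infimum of this functional over the measures of mass $m$ is finite and convex in $m>0$. Let $\ell$ be a subgradient at $m=1$. Testing with $t^2\mu_1$ for $t\to1^\pm$ and using (2.2) gives

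$$\mathsf E(\mu_1)\le\ell-\mathsf{HK}^2(\mu_0,\mu_1)/(4\tau')\le E'_\infty .$$

Finally $\vartheta^2\le C\tau$, because $\mathsf E$ is bounded. ∎

From now on $F$ denotes any of the functions

$$F(c)=E(c)-\ell c+\varepsilon c^2,\qquad|\ell|\le\ell_0,\quad0\le\varepsilon\le1,$$

with $\ell_0=0$ for $\mathsf{HK}$. Its functional is $\mathsf F$, and $F^*(\xi)=\sup_{c\ge0}(c\xi-F(c))$. All constants are uniform in $\ell$ and $\varepsilon$.

Since $\gamma^{d+4}/\rho^d$ is convex, we can fix $\Lambda_0\ge1+\ell_0$ such that every $N_F+\Lambda_0\gamma^2$ is convex. If $E$ is singular, we also fix $c_*\in(0,1]$ with $F'_+(c_*)+\Lambda_0\le-1$ for all $F$.

Call $\delta$ *admissible* if $\delta=0$ for regular $E$, or $0<\delta\le c_*$ for singular $E$. Reading $E(0)/0$ as $E'(0)$, set

$$\Lambda(\delta)=\Lambda_0+\max\{0,-E(\delta)/\delta\}.$$

Then $F(c)+\Lambda(\delta)c\ge0$ for all $c\ge\delta$.

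**Lemma 2.3.** *Let $\Lambda\ge\Lambda_0$, $c>0$ and $\xi\in\partial F(c)$. Put*

$$\tilde F(c)=F(c)+\Lambda c,\quad P=F^*(\xi)\ge0,\quad Q=c(\xi+\Lambda)=P+\tilde F(c),\quad W(\gamma,j)=j^d\tilde F(c\gamma^2/j^d).$$

*Then $Q+P\ge0$, and for $\gamma,j>0$ and $\kappa\in[0,1]$,*

$$W-\tilde F(c)-2Q(\kappa\gamma-1)+dP\kappa\gamma(j-1)\ge(1-\kappa)(W+Q+P).\tag{2.4}$$

*Proof.* The convex function $N_{\tilde F}(\sqrt c\,\rho,\sqrt c\,\gamma)$ lies above $Q\gamma^2-P(\rho/\gamma)^d$ and touches it at $(1,1)$. So $(-dP,\,2Q+dP)$ is a subgradient there. With $\rho=\gamma j$ this reads

$$W\ge\tilde F(c)+2Q(\gamma-1)-dP\gamma(j-1).$$

Multiplying by $\kappa$ and rearranging gives (2.4). Taking $j=1$ and $\gamma\downarrow0$ gives $Q+P=2Q-\tilde F(c)\ge0$. ∎

## 3 A single minimization step

In Sections 3–5, a *step* is a minimizer $\mu_1$ of $\mathsf{HK}^2(\mu_0,\cdot)/(2\tau)+\mathsf F$ over $\mathcal M(X)$, with $\tau$ small. We write

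$$h=\mathsf{HK}(\mu_0,\mu_1),\qquad R=\mathsf F(\mu_0)-\mathsf F(\mu_1)-h^2/\tau .$$

By (2.3) and Young's inequality, the minimum is at least

$$\mathcal D(a)=\frac1{2\tau}\int(1-a^\dagger)\,d\mu_0-\int_XF^*(\xi)\,dx,\qquad\xi=\frac{a-1}{2\tau}.$$

### 3.1 The potential of a regularized step

The step is *regularized* if $\varepsilon>0$ and $\mu_0$ has a density with values in some $[\underline c,\overline c]\subset(0,\infty)$. Then $\mu_1$ is unique and $F^*\in C^1(\mathbb R)$.

With a positive Lipschitz function $a$ we associate

$$f=\tfrac12\log a,\qquad s=\nabla f=e\tan\theta,\qquad \mathbf T=\mathrm{id}+\theta e,\qquad q=a/\cos\theta,\tag{3.1}$$

where $|e|=1$ and $0\le\theta<\pi/2$. We also use the matrix

$$H=\frac{e\otimes e}{\cos^2\theta}+\frac{\tan\theta}\theta(I-e\otimes e).$$

It is the Hessian of $-\log\cos|\cdot|$ at $\theta e$, and it is a smooth even function of $s$.

**Lemma 3.1.** *For a regularized step there is $a=a^{\dagger\dagger}$ such that $\mathcal D(a)$ equals the minimum and the following hold.*

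1. *$\mu_1=c\,dx$ with $c=(F^*)'(\xi)$, and $\underline c\le a^2c\le\overline c$.*
2. *$\mathbf T:X\to X$ is essentially injective, $\mu_0=\mathbf T_\#(q^2\mu_1)$, and*
$$h^2=\int(1+q^2-2a)\,d\mu_1=\int\big((a-1)^2+a^2|s|^2\big)\,d\mu_1 .$$
3. *$\operatorname{Lip}a\le\max a$ and $\cos^2\theta\ge\min a/\max a$. The function $f$ is semiconvex. Almost everywhere $A:=H+D^2f\ge0$, and $\mathbf T$ has approximate differential $M=H^{-1}A$.*

*Proof.* Choose $a_*\le a^*$ at which $t\mapsto t^2(F^*)'(\frac{t-1}{2\tau})$ takes the values $\underline c$ and $\overline c$. Since $a^\dagger\ge1/a$,

$$a^\dagger-\max\{a,a_*\}^\dagger\ge\frac{(a_*-a)_+}{a_*^2},\qquad \min\{a,a^*\}^\dagger-a^\dagger\le\frac{(a-a^*)_+}{(a^*)^2}.$$

By convexity of $F^*$, truncation to $[a_*,a^*]$ therefore does not decrease $\mathcal D$. Neither does the passage to $a^{\dagger\dagger}\le a$, which preserves these bounds. Functions with $a=a^{\dagger\dagger}$ are semiconvex and satisfy $\operatorname{Lip}a\le\max a$. The Arzelà–Ascoli theorem thus gives a maximizer of this form.

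We now vary the potential as in [GaM96]. For a.e. $x_0$ the function $a^\dagger$ is differentiable at $x_0$, so the maximum defining $a^\dagger(x_0)$ is attained at a single point $\mathbf U(x_0)$. Differentiating $\mathcal D(a+t\zeta)$ for $\zeta\in C(X)$ gives

$$ac\,dx=\mathbf U_\#(a^\dagger\mu_0).$$

Conversely, let $a$ be differentiable at an interior point $x$. There is $x_0\in X$ with $a(x)a^\dagger(x_0)=\cos_+^2|x-x_0|$. For any such $x_0$ the function $f-\log\cos|\cdot-x_0|$ is minimal at $x$, so $x_0=\mathbf T(x)$. The second-order condition gives $A\ge0$, and $a^\dagger\ge1/a$ gives the bound on $\theta$.

Hence $\mathbf T$ and $\mathbf U$ are inverse to each other a.e., and $\mu_0=\mathbf T_\#(q^2c\,dx)$. The cost of the corresponding plan in (2.1) is $\int(1+q^2-2a)c\,dx$, which equals the right-hand side of (2.3) for $c\,dx$. So $c\,dx$ attains the value $\mathcal D(a)$, and all claims follow. ∎

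**Lemma 3.2.** *For each $\eta\in(0,1]$, a regularized step satisfies $a\le1+\eta$ if $\tau$ and $h$ are small enough in terms of $\eta,X,E$.*

*Proof.* Otherwise the Lipschitz bound gives $a\ge1+\eta/2$ on the intersection of $X$ with a ball of radius $\eta/4$ centred in $X$. There $\xi\ge\eta/(4\tau)>F'_+(1)$, so $c\ge1$. Hence $h^2\ge\eta^{d+2}/C$. ∎

Put $j_0=(\det M)^{1/d}$ and $W_0=W(q,j_0)$, in the notation of Lemma 2.3. By [AGS08, Lem. 5.5.3], $j_0>0$ a.e., and the density of $\mu_0$ at $\mathbf T(x)$ is $cq^2/j_0^d$. The pressure $P=F^*(\xi)$ is Lipschitz with $\nabla P=c\nabla\xi=cas/\tau$. Lemma 3.1 therefore gives, for every $\Lambda\ge\Lambda_0$,

$$R+\Lambda h^2=\int_X\big(W_0-\tilde F(c)-2Q(a-1)-\nabla P\cdot as\big)\,dx.\tag{3.2}$$

The absolutely continuous part of $\operatorname{div}(as)$ is $a(2|s|^2+\operatorname{tr}A-\operatorname{tr}H)$. Accordingly we define

$$r=W_0-\tilde F(c)-2Q(a-1)+aP\big(2|s|^2+\operatorname{tr}A-\operatorname{tr}H\big),\qquad\sigma=\operatorname{tr}A-d(\det A)^{1/d}\ge0 .$$

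### 3.2 Approximation and integration by parts

Write $\mathsf F_\varepsilon$ to display the dependence on $\varepsilon$. Every $\mu$ has approximations $\mu^\varepsilon\to\mu$ with densities between two positive constants and $\mathsf F_\varepsilon(\mu^\varepsilon)\to\mathsf F_0(\mu)$. To obtain them, average $\mu$ over the cells of a slowly refining finite partition and add a small constant. Jensen's inequality and lower semicontinuity give the convergence of the energies. This construction preserves a bound $\mu\ge\delta\,dx$.

**Lemma 3.3.** *Let $\mu_1$ be a step from $\mu_0$ with $\varepsilon=0$. Let $\mu_1^\varepsilon$ be the regularized steps from $\mu_0^\varepsilon$, with lengths $h_\varepsilon$ and potentials $a_\varepsilon$. Then $\limsup h_\varepsilon\le7h$. If $\frac12\le a_\varepsilon\le2$ for small $\varepsilon$, then $\mu_1^\varepsilon\to\mu_1$ and $\mathsf F_\varepsilon(\mu_1^\varepsilon)\to\mathsf F_0(\mu_1)$.*

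*Proof.* The problems are equicoercive and $\Gamma$-converge. So the minima converge, and the cluster points of $\mu_1^\varepsilon$ are minimizers.

Let $\mu'$ be any minimizer, at distance $h'$ from $\mu_0$. Semiconvexity and $|\partial\mathsf F_0|(\mu_1)\le h/\tau$ give

$$\frac{h'^2-h^2}{2\tau}=\mathsf F_0(\mu_1)-\mathsf F_0(\mu')\le\frac h\tau(h+h')+\Lambda_0(h+h')^2 .$$

For $4\tau\Lambda_0\le1$ this yields $h'\le7h$.

For the second claim it suffices to show that the minimizer is unique. Along a subsequence $a_\varepsilon\to a=a^{\dagger\dagger}$ uniformly, and by Fatou's lemma $\mathcal D(a)$ equals the minimum. Every minimizer $\mu=c\,dx+\mu^s$ thus gives equality in Young's inequality and in (2.3).

The first equality shows that $c\in\partial F^*(\xi)$ a.e. and that $\mu^s$ is carried by the maximum points of $a$. At such a point $x$, the only solution of $a(x)a^\dagger(x_0)=\cos_+^2|x-x_0|$ is $x_0=x$. We set $\mathbf T(x)=x$ and $q(x)=a(x)$ there. The second equality forces $x_0=\mathbf T(x_1)$ and $r_0=q(x_1)r_1$ on the part $(r_0,r_1)\ne0$ of an optimal plan. Hence $\mu_0=\mathbf T_\#(q^2\mu)$.

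Let $Z=\{\mathbf T=\mathrm{id}\}$. The gradient of $\xi$ vanishes a.e. on each level set, and $\partial F^*$ is multivalued at only countably many points. So $\mu=(F^*)'(\xi)\,dx$ outside $Z$. On $Z$ we have $a^2\mu|_Z=\mu_0-\mathbf T_\#(q^2\mu|_{X\setminus Z})$. This determines $\mu$. ∎

Call a vector field $V$ *inward* if $V(x)$ is a finite sum of terms $\alpha_i(x)(x_i(x)-x)$ with $x_i(x)\in X$ and bounded $\alpha_i\ge0$. For example, $as$ is inward.

**Lemma 3.4.** *Let $V$ be inward, and let $\operatorname{div}V\ge\mathfrak m$ in $\operatorname{int}X$ for a measure $\mathfrak m\ge-C\,dx$. Then $\int P\,d\mathfrak m\le-\int\nabla P\cdot V\,dx$ for every Lipschitz function $P\ge0$.*

*Proof.* The function $\varrho=\operatorname{dist}(\cdot,\partial X)$ is concave on $X$, so $\nabla\varrho\cdot V\ge-C\varrho$. Thus $\chi_t=\min\{1,(\varrho/t-1)_+\}$ satisfies $\nabla\chi_t\cdot V\ge-C\mathbf 1_{\{\varrho<2t\}}$. Test with $P\chi_t$ and let $t\downarrow0$. ∎

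## 4 A discrete EVI for the Gaussian distance

**Proposition 4.1.** *There are $\eta_0,C>0$, depending only on $X$ and $E$, with the following property. Let $\delta$ be admissible and $\Lambda=\Lambda(\delta)$. Consider a step with $\varepsilon=0$, $\mu_0\ge\delta\,dx$, $\tau\Lambda\le\eta_0$ and $h\le\eta_0$. Then $\mu_1\ge\delta\,dx$.*

*If moreover $\mu_0$ and $\nu$ have finite energy, $\nu\ge\delta\,dx$ and $0<\nu(X)\le4\mu_0(X)$, then*

$$\mathsf G^2(\mu_1,\nu)-\mathsf G^2(\mu_0,\nu)\le\tau\big(2\mathsf F(\nu)-\mathsf F(\mu_0)-\mathsf F(\mu_1)\big)+C\tau|R|+C\tau\Lambda\big(\mathsf G^2(\mu_0,\nu)+h^2\big).\tag{4.1}$$

*Proof.* **Step 1: Reduction.** Consider a regularized step with $\mu_0\ge\delta\,dx$ and $h\le8\eta_0$. Where $a\le1$, Lemma 3.1 gives $c\ge\delta$. Where $a>1$ we have $\xi>0$, so $c\ge c_*$ in the singular case. Hence $c\ge\delta$ everywhere, and $\xi\ge F(c)/c\ge-\Lambda$.

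Together with Lemma 3.2, this makes $|a-1|$ and $\theta$ as small as we wish if $\eta_0$ is small. In particular $|a-1|\le\frac12$, so Lemma 3.3 applies and gives $\mu_1\ge\delta\,dx$. It also allows us to assume that the step is regularized and that $\nu$ is as in Lemma 2.1, with $\nu(X)\le5\mu_0(X)$.

Take $\varphi,u,y$ from Lemma 2.1 and let $B=D^2\varphi\ge0$. From now on $u$, $y$, $B$ and $k=k(y)$ are evaluated at $\mathbf T(x)$. They are defined for a.e. $x$, and $u+|y|\le C$. Put

$$\gamma=qu/k,\qquad j_2=(\det B\det M)^{1/d},\qquad W_2=W(\gamma,j_2).$$

Then $\nu=(\nabla\varphi\circ\mathbf T)_\#(\gamma^2\mu_1)$. Two changes of variables show that the density of $\nu$ at the image of $x$ is $c\gamma^2/j_2^d$, and that $\int W_2\,dx=\mathsf F(\nu)+\Lambda\nu(X)$. All three densities are at least $\delta$, so

$$W_0\ge0,\qquad W_2\ge0,\qquad\tilde F(c)\ge0,\qquad0\le P\le Q .$$

**Step 2: Comparison of distances.** The function $\psi(t)=k(y+te)$ satisfies $\psi''+\psi=(y\cdot e+t)^2\psi\ge0$. Therefore

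$$k(y+\theta e)\ge k(y)(\cos\theta-\sin\theta\;e\cdot y).$$

Using the composed map as a competitor, we get

$$\mathsf G^2(\mu_1,\nu)\le\mu_1(X)+\nu(X)-2\int ua(1-s\cdot y)\,d\mu_1 .$$

Also $\mathsf G^2(\mu_0,\nu)=\mu_0(X)+\nu(X)-2\int uq^2\,d\mu_1$ and $q^2=a^2(1+|s|^2)$. Hence

$$\mathcal I:=\frac{\mathsf G^2(\mu_1,\nu)-\mathsf G^2(\mu_0,\nu)+h^2}{2\tau}\le\int_X\big(2c\xi(ua-1)+u\nabla P\cdot(as+y)\big)\,dx .$$

Define

$$L=(1+|s|^2)H^{-1}=e\otimes e+l\,(I-e\otimes e),\qquad l=\frac{\theta}{\sin\theta\cos\theta}\ge1,\qquad v=ua(s+Ly).$$

The factor $L$ makes $ML=(1+|s|^2)H^{-1}AH^{-1}$ symmetric and nonnegative. It does not affect the product with $\nabla P$, which is parallel to $e$. Since $(a-1)\nabla P=2c\xi as$ and $|c\xi|\le Q+\Lambda c$, we obtain

$$\mathcal I\le\int_X\big(2c\xi(ua-1)+\nabla P\cdot v+C(Q+\Lambda c)\theta|y|\big)\,dx.\tag{4.2}$$

**Step 3: The defect of the step.** We claim that

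$$\theta^2Q\le Cr,\qquad P\operatorname{tr}A\le C(r+Q).\tag{4.3}$$

Let $Y=daP(j_0-1)$ and $g=W_0-\tilde F(c)-2Q(a-1)+Y$. For small $\theta$, (2.4) with $\kappa=\cos\theta$ gives

$$g\ge\tfrac49\theta^2(W_0+Q).$$

Since $|a-1|\le\frac12$, it follows that $-W_0-Q\le Y\le g+2Q$. Clearly also $Y\ge-daP$.

Write $(\det H)^{1/d}=1+\zeta$. Then

$$\zeta=\frac{\theta^2}3+\frac{2\theta^2}{3d}+O(\theta^4),\qquad\operatorname{tr}H=d(1+\zeta)+O(\theta^4),\qquad\operatorname{tr}A=\sigma+d(1+\zeta)j_0 .$$

Consequently $r=g+aP(\sigma+2|s|^2+O(\theta^4))+\zeta Y$.

For small $\theta$ we have $0\le\zeta-\theta^2/3\le\theta^2/d$. The two lower bounds on $Y$ then give

$$\zeta Y\ge-\tfrac13\theta^2(W_0+Q)-aP\theta^2\ge-\tfrac34g-aP\theta^2 .$$

Thus $r\ge g/4+aP\sigma$. This proves (4.3), because $aP\operatorname{tr}A=aP\sigma+(1+\zeta)(Y+daP)$.

**Step 4: The defect towards the observer.** Let $\operatorname{div}_0$ denote the divergence computed by the chain rule with the pointwise Hessians. Since $\nabla a=2as$ and $\nabla u=2uy$,

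$$\operatorname{div}_0v=ua\Big[2(s+M^\top y)\cdot(s+Ly)+\operatorname{tr}(A-H)+\operatorname{tr}\big(L(B-I)M\big)+(\operatorname{div}_0L)\cdot y\Big].$$

The matrices $B$ and $ML$ are symmetric and nonnegative, and $\det L\ge1$. Hence

$$M^\top y\cdot Ly=y\cdot MLy\ge0,\qquad\operatorname{tr}(LBM)=\operatorname{tr}(B\,ML)\ge dj_2 .$$

Moreover $L$ and $H$ equal $I+O(\theta^2)$, and the derivative of $L$ in $s$ is $O(\theta)$. So $\operatorname{tr}(A-H)-\operatorname{tr}(LM)=-d+O(\theta^2(1+\operatorname{tr}A))$. The remaining terms are at least $-C\theta|y|(1+\operatorname{tr}A)$. This gives

$$\operatorname{div}_0v\ge d\,ua\,(j_2-1)-C\theta(\theta+|y|)(1+\operatorname{tr}A).\tag{4.4}$$

Apply (2.4) with $\kappa=k\cos\theta$, so that $\kappa\gamma=ua$ and $1-\kappa\ge|y|^2/C$. With (4.3) and (4.4), the function

$$w=W_2-\tilde F(c)-2Q(ua-1)+P\operatorname{div}_0v$$

satisfies $w\ge Q|y|^2/C-CQ\theta|y|-Cr$. Young's inequality and (4.3) now show that, for $\Gamma=\Gamma(X)$ large,

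$$w+\Gamma r\ge CQ\theta|y|,\tag{4.5}$$

where $C$ is the constant in (4.2).

**Step 5: Integration by parts.** Let $V=v+\Gamma as$ and $z=\nabla\varphi(\mathbf T(x))-x=y+\theta e$. Then

$$V=ual\,z+a\big[\Gamma\tan\theta+u\big(\tan\theta-\theta-(l-1)z\cdot e\big)\big]e .$$

For large $\Gamma$ the bracket is nonnegative and $O(\theta)$, so $V$ is inward. After enlarging $\Gamma$ once more, (4.4) gives $\operatorname{div}_0V\ge-C$. This bound is algebraic: it uses only $A,B\ge0$ and the bounds on $a,\theta,u,y$.

We claim that $\operatorname{div}V\ge\operatorname{div}_0V$ as distributions in $\operatorname{int}X$. First replace $\varphi$ by a mollification, which is convex with gradient in $X$. With this $\varphi$ fixed, mollify $f$ on a compact subset of $\operatorname{int}X$ and form $V$ from the mollified function.

The resulting matrices $A$ are uniformly bounded below, because $f$ is semiconvex. Also $\operatorname{div}_0V$ is affine in $A$ with bounded coefficients. So the divergences of these smooth fields are uniformly bounded below. They converge a.e., and Fatou's lemma proves the claim for smooth $\varphi$.

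Now remove the mollification of $\varphi$. Its first two derivatives converge a.e., hence at $\mathbf T(x)$ for a.e. $x$. The bound $\operatorname{div}_0V\ge-C$ is uniform, so Fatou's lemma applies again and proves the claim. Lemma 3.4 gives

$$\int P\operatorname{div}_0V\,dx\le-\int\nabla P\cdot V\,dx.\tag{4.6}$$

**Step 6: Conclusion.** We have

$$\mathsf F(\nu)-\mathsf F(\mu_1)-\int2c\xi(ua-1)\,dx=\int\big(W_2-\tilde F(c)-2Q(ua-1)\big)dx-\Lambda\int(\gamma^2+1-2ua)\,d\mu_1 .$$

Add $\Gamma$ times (3.2), and use (4.2), (4.6) and (4.5). This yields

$$\mathsf F(\nu)-\mathsf F(\mu_1)-\mathcal I+\Gamma(R+\Lambda h^2)\ge-\Lambda\int\big(\gamma^2+1-2ua+C\theta|y|\big)\,d\mu_1 .$$

The last integrand is at most $C\big((\gamma-q)^2+|y|^2+(q-1)^2+\theta^2\big)$. Distinguishing $\gamma\ge q/2$ from $\gamma<q/2$, we bound this by

$$C(\gamma^2+q^2-2\gamma qk)+C(1+q^2-2a),$$

whose integral is $C(\mathsf G^2(\mu_0,\nu)+h^2)$. Multiplying by $2\tau$ and inserting $h^2=\tau(\mathsf F(\mu_0)-\mathsf F(\mu_1)-R)$ in $\mathcal I$ gives (4.1). ∎

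## 5 Density bounds for singular energies

Let $E$ be singular, and use Lemma 2.3 with $\Lambda=\Lambda_0$. The functions $t\mapsto\tilde F(t^2)$ and $t\mapsto t^d\tilde F(t^{-d})$ are restrictions of $N_{\tilde F}$ to lines, hence convex.

By the first convexity, $Q/\sqrt c$ is nondecreasing in $c$. The choice of $c_*$ and $Q+P\ge0$ then give

$$\tilde F(c)\le Q\le-\sqrt{c_*c},\qquad\sqrt{c_*c}\le P\le-F(c)\qquad(0<c\le c_*).\tag{5.1}$$

By the second, $\tilde F(c)\ge-Cc^{1-1/d}$ for $c\le1$, and $P/c^{1-1/d}$ is nondecreasing. Comparison with (5.1) forces $d\le2$. For $d=2$ we also get

$$P\ge\sqrt{c_*c}\quad(c>0),\qquad-F(c)\le C\sqrt c\quad(c\le1).\tag{5.2}$$

We need an endpoint Sobolev inequality, of the kind given by Smith's representation formulas [Smi70]. The symbol $^\circ$ denotes the trace-free part of a matrix.

**Lemma 5.1.** *If $d=2$, $f\in C(X)$ and $D^2f$ is a measure, then $\|f\|_\infty\le C\big(\|f\|_{L^1}+|(D^2f)^\circ|(\operatorname{int}X)\big)$.*

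*Proof.* Fix two disjoint closed balls in $\operatorname{int}X$. Given $x\in\operatorname{int}X$, one of them, say $U$, has distance at least $1/C$ from $x$. By mollification we may take $f$ smooth near the convex hull of $U\cup\{x\}$.

Every third derivative of $f$ is a linear combination of first derivatives of $\Theta=(D^2f)^\circ$. For example, $f_{112}=\partial_1f_{12}$ and $f_{111}=\partial_1(f_{11}-f_{22})+\partial_2f_{12}$.

Expand $f(x)$ to second order about $z\in U$, with remainder $\frac12\int_0^1t^2D^3f(x+t(z-x))[x-z]^3dt$. Average in $z$ against a fixed smooth probability density supported in $U$, and integrate by parts in $z$. This gives

$$|f(x)|\le C\|f\|_{L^1}+C\int_0^1\int_{x+t(U-x)}|\Theta(x')|\,dx'\,\frac{dt}t .$$

A point $x'$ lies in $x+t(U-x)$ only if $1/C\le|x'-x|/t\le C$. Fubini's theorem concludes the proof. ∎

**Proposition 5.2.** *Let $E$ be singular and $S,m>0$. There are $\tau_0,C>0$, depending on $X,E,S,m$, such that the following holds. Every step with $\varepsilon=0$, $\tau\le\tau_0$, $h\le S\tau$, $\mu_0(X)\ge m$ and $\mathsf F(\mu_0)<\infty$ satisfies $\mu_1\ge\delta\,dx$ for an admissible $\delta$ with*

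$$\Lambda(\delta)\le C\min\{\tau^{-2/3},\,1+|R|/\tau^2\}.$$

*Proof.* By Lemma 3.3 it suffices to prove this, together with $\frac12\le a\le2$, for regularized steps with $h\le8S\tau$ and $\mu_1(X)\ge m/2$. Lemma 3.2 gives $a\le2$, and Lemma 3.1 gives

$$\int|\nabla P|^2/c\,dx+4\int c\,\xi^2\,dx=h^2/\tau^2\le C.\tag{5.3}$$

**Step 1: The case $d=1$.** By (5.1), $c\le P^2/c_*$ wherever $P<c_*$. So (5.3) bounds the oscillation of $\log\min\{P,c_*\}$. Since $\max c\ge m/(2|X|)$, it follows that $P\ge1/C$. The upper bound on $P$ in (5.1) then gives $c\ge1/C$. Hence $\xi\ge-C$ and $a\ge\frac12$.

**Step 2: A rough bound for $d=2$.** By (5.2) and (5.3), $\|\nabla\log P\|_{L^2}\le C$. Let $p$ be the mean of $\log P$. Trudinger's inequality [Tru67] gives $\int e^{2|\log P-p|}dx\le C$. Since $\int P^2dx\ge c_*m/2$, we get $p\ge-C$, and hence $\int P^{-1}dx\le C$.

From $\xi\ge F(c)/c$, (5.1) and (5.2) we have $\xi_-\le C(1+1/P)$. Where $\xi>0$ we have $c\ge c_*$, and (5.3) applies. Thus $\|\xi\|_{L^1}\le C$.

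Let $K=1+\max\xi_-$. As $\operatorname{Lip}a\le2$,

$$(1-\min a)_+^3\le C\|a-1\|_{L^1}\le C\tau .$$

Hence $K\le C\tau^{-2/3}$, $a\ge\frac12$ and $\|f\|_{L^1}\le C\tau$. By (5.1) and (5.2),

$$c\ge\delta:=c_*/K^2,\qquad P\ge c_*/K,\qquad\Lambda(\delta)\le CK .$$

**Step 3: The bound in terms of $R$.** For $d=2$ we have $a\sqrt{\det H}\ge q$ and $\operatorname{tr}H\le2+2|s|^2$. So (2.4) with $\kappa=1$ gives

$$r\ge2(Q+P)(q-a)+aP\sigma\ge aP\sigma .$$

Let $\mathfrak s\ge0$ be the total mass in $\operatorname{int}X$ of the singular part of $\Delta f$, and let $\hat R=R+\Lambda_0h^2$. Apply Lemma 3.4 to the field $as$, first with the weight $P$ in (3.2) and then with the weight $1$. This gives

$$\int\sigma\,dx+\mathfrak s\le CK\hat R,\qquad\int\operatorname{tr}A\,dx+\mathfrak s\le C .$$

The singular part of $D^2f$ is nonnegative. Moreover $|A^\circ|^2\le C\sigma\operatorname{tr}A$, $|H^\circ|\le C|s|^2$, and $\int|s|^2dx\le Ch^2/\delta\le C\tau^2K^2$. Lemma 5.1 and the Cauchy–Schwarz inequality therefore yield

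$$\tau K\le\tau+C\|f\|_\infty\le C\big(\tau+(K\hat R)^{1/2}+\tau^2K^2\big).$$

The last term can be absorbed, because $\tau K\le C\tau^{1/3}$. Hence $K\le C(1+\hat R/\tau^2)\le C(1+|R|/\tau^2)$. ∎

## 6 Error estimates for $(\mathcal M(X),\mathsf E,\mathsf{HK})$ and $(\mathcal P(X),\mathsf E,\mathsf{SHK})$

### 6.1 Many minimization steps

Propositions 4.1 and 5.2 also hold for steps in $(\mathcal P(X),\mathsf{SHK})$, with $\mathsf F=\mathsf E$, $\nu\in\mathcal P(X)$, and with $h$ and $R$ defined through $\mathsf{SHK}$. To see this, apply them to the step given by Lemma 2.2. The multiplier $\ell$ cancels in energy differences, and $\mathsf E$ is bounded. Moreover

$$|\tau-\tau'|\le C\tau\vartheta^2,\qquad|\vartheta^2-\mathsf{HK}^2(\mu_0,\mu_1)|\le C\vartheta^4\le C\tau\vartheta^2 .$$

So $\tau R$ and the energy term in (4.1) change by $O(\tau\vartheta^2)$, which the statements absorb.

Let $|\partial\mathsf E|(\mu_0)\le S$. Write $h_0=\tau S$, $h_n=\mathsf d(\mu_{n-1},\mu_n)$, $\mathsf E_n=\mathsf E(\mu_n)$ and $R_n=\mathsf E_{n-1}-\mathsf E_n-h_n^2/\tau$. Minimality gives $|\partial\mathsf E|(\mu_n)\le h_n/\tau$. We also have

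$$\frac{h_n^2}\tau-\frac{|\lambda|}2h_n^2\le\mathsf E_{n-1}-\mathsf E_n\le\frac{h_{n-1}h_n}\tau+\frac{|\lambda|}2h_n^2 .$$

The left inequality follows by testing minimality along a geodesic from $\mu_n$ to $\mu_{n-1}$. The right one is the slope inequality for $\lambda$-convex functionals.

Therefore $(1-|\lambda|\tau)h_n\le h_{n-1}$ and $|R_n|\le(h_{n-1}^2-h_n^2)/(2\tau)+\frac32|\lambda|h_n^2$. For $1\le n\le(T+1)/\tau$ we conclude that

$$h_n\le C\tau S,\qquad\sum_n|R_n|\le C\tau S^2,\qquad2\mathsf E_n-\mathsf E_{n-1}-\mathsf E_{n+1}\le C\tau^2S^2.\tag{6.1}$$

From [MuS20, Thm. 3.5] we recall that, on bounded time intervals,

$$\mathsf d(\mathsf S_t\mu,\mathsf S_t\nu)\le C\,\mathsf d(\mu,\nu),\qquad\mathsf d(\mathsf S_t\mu,\mathsf S_{t'}\mu)\le C|t-t'|\,|\partial\mathsf E|(\mu).\tag{6.2}$$

**Proposition 6.1.** *Let $|\partial\mathsf E|(\mu_0)\le S$, and assume one of the following:*

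* *(i) $E$ is regular;*
* *(ii) $E$ is singular and $\mu_0\ge\delta\,dx$ with $\delta>0$;*
* *(iii) $E$ is singular and $\mu_0\ne0$.*

*Then $\mathrm{err}(\tau)\le C\tau S$ whenever $\tau\le\eta$ and $\tau S\le\eta$. The constants $C,\eta$ depend on $X,E,T$, in case (ii) also on $\delta$, and in case (iii) also on $S$ and $\mu_0(X)$.*

*Proof.* We may assume $S>0$. Let $(\nu_i)$ be a discrete solution from $\mu_0$ with step $\tau/2$ and defects $R'_i$.

**Step 1: Lower density bounds.** For $n\ge2$ we find an admissible common lower bound $\delta_n$ for the five measures $\mu_{n-1},\mu_n,\nu_{2n-2},\nu_{2n-1},\nu_{2n}$, such that $\Lambda_n=\Lambda(\delta_n)$ satisfies

$$\tau\Lambda_n\le\eta_0,\qquad\sum_n\tau\Lambda_n\le C.\tag{6.3}$$

In case (i) take $\delta_n=0$. In case (ii) take $\delta_n=\min\{\delta,c_*\}$, which Proposition 4.1 preserves.

In case (iii), (6.1) and (2.2) give $\mu_n(X)\ge\mu_0(X)/4$ for $n\tau\le t_0$, with $t_0>0$ independent of $\tau$. By (6.1), one of these steps has $|R_n|\le C\tau^2$. For that step Proposition 5.2 gives a lower density bound independent of $\tau$, and Proposition 4.1 preserves it afterwards. So all masses $\mu_n(X)$ are bounded below, and likewise all $\nu_i(X)$. Proposition 5.2 now applies to every step, and (6.1) gives (6.3).

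**Step 2: Halving the time step.** Put $G_n=\mathsf G(\mu_n,\nu_{2n})$, so that $G_1\le C\tau S$. Assume for the moment that the mass condition of Proposition 4.1 holds. Apply (4.1) to

* the step $\nu_{2n-2}\to\nu_{2n-1}$ with observer $\mu_{n-1}$,
* the step $\mu_{n-1}\to\mu_n$ with observer $\nu_{2n-1}$,
* the step $\nu_{2n-1}\to\nu_{2n}$ with observer $\mu_n$.

The left-hand sides add up to $G_n^2-G_{n-1}^2$. By (6.1), the energy terms add up to

$$\tfrac\tau2\big(2\mathsf E(\nu_{2n-1})-\mathsf E(\nu_{2n-2})-\mathsf E(\nu_{2n})\big)\le C\tau^3S^2 .$$

All distances between the five measures are at most $C(G_{n-1}+\tau S)$. Thus

$$G_n^2\le(1+C\tau\Lambda_n)G_{n-1}^2+C\tau\Lambda_n\,\tau^2S^2+C\tau\big(|R_n|+|R'_{2n-1}|+|R'_{2n}|\big).$$

Gronwall's lemma, (6.1) and (6.3) give $G_n\le C_1\tau S$.

**Step 3: The mass condition.** By (2.2) and induction, Step 2 is justified as long as $\mu_{n-1}(X)^{1/2}\ge C_2\tau S$, where $C_2$ is large in terms of $C_1$. For small $\tau S$ this can fail only in case (i) with $\mathsf d=\mathsf{HK}$.

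In that case, test the minimality of $\mu_n$ with $t^2\mu_n$ and let $t\uparrow1$. Using (2.2), $\mathsf E(t^2\mu_n)\le t^2\mathsf E_n$ and $\mathsf E_n\ge E'(0)\mu_n(X)$, we find

$$(1+2\tau E'(0))\,\mu_n(X)^{1/2}\le\mu_{n-1}(X)^{1/2}.$$

The analogous bound holds for $(\nu_i)$. After the first failure both schemes therefore have mass at most $C\tau^2S^2$, and $G_n\le C\tau S$ still holds.

**Step 4: Summation.** Apply this bound to the steps $\tau,\tau/2,\tau/4,\dots$ and sum the geometric series. The discrete solutions converge to the flow by [MuS20, Sec. 5]. Hence $\mathsf d(\mu_n,\mathsf S_{n\tau}\mu_0)\le C\tau S$. Intermediate times are covered by (6.1) and (6.2). ∎

### 6.2 Proof of the Main Result

**(a)** Proposition 6.1 leaves only the case of singular $E$ and $\mu_0=0$. Then the first step minimizes the strictly convex function $t\mapsto E(t^2)+t^2/(2\tau)$ pointwise, so its density is constant.

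From a positive constant density, averaging a nonuniform competitor strictly decreases the distance and does not increase the energy. So all iterates have constant densities. The scheme is thus the implicit Euler scheme for the semiconvex function $t\mapsto E(t^2)$ on $[0,\infty)$, started at a point of finite slope. The first-order estimate of [AGS08, Ch. 4] applies.

**(b)** Write $\omega=\omega(\tau)$. Minimality gives $\mathsf E(\mu_1)-\mathsf E(\mathsf S_t\mu_0)\le(\omega^2-h_1^2)/(2\tau)$ for $t\le\tau$. Integrating the EVI with observer $\mu_1$ over $[0,\tau]$ yields

$$\mathsf d^2(\mathsf S_\tau\mu_0,\mu_1)\le\omega^2+|\lambda|\tau(h_1+\omega)^2 .$$

Hence $h_1\le5\omega$ if $4|\lambda|\tau\le1$.

Apply case (i) or (ii) of Proposition 6.1 to the initial measure $\mu_1$, with $S=h_1/\tau$. In the singular case its lower density bound comes from Proposition 4.1. We get

$$\mathsf d(\mu^\tau(t+\tau),\mathsf S_t\mu_1)\le Ch_1 .$$

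By (6.1) and (6.2), the distances $\mathsf d(\mu^\tau(t),\mu^\tau(t+\tau))$ and $\mathsf d(\mathsf S_t\mu_1,\mathsf S_t\mu_0)$ are also at most $Ch_1$. So $\mathrm{err}(\tau)\le C\omega$.

The two special cases follow from (6.2) and from the energy identity, which gives $\omega^2\le\tau(\mathsf E(\mu_0)-\mathsf E(\mathsf S_\tau\mu_0))=o(\tau)$.

**(c)** One implication is (b). For the other, let $\psi(t)=\mathsf d(\mathsf S_t\mu_0,\mu_0)$. Since $\mu^\tau$ is a geodesic on $[0,\tau]$,

$$\psi(\tau/2)\le\tfrac12\psi(\tau)+\tfrac32\mathrm{err}(\tau).$$

If $\mathrm{err}(\tau)=O(\tau^\alpha)$ with $\alpha<1$, iteration gives $\psi(t)=O(t^\alpha)$. ∎

## Appendix A. Semiconvexity on the sphere and on the cone

**Proposition A.1.** *Let $E$ be convex and continuous with $E(0)=0$. Then $\mathsf E$ is geodesically semiconvex for $\mathsf{SHK}$ if and only if it is geodesically semiconvex for $\mathsf{HK}$ and $E'_\infty<\infty$.*

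Sufficiency is due to Laschos [Las26a] and is not used above. On domains of diameter larger than $\pi/2$, he also shows that $E'_\infty<\infty$ is necessary for regular $E$, and he classifies the negative powers.

*Proof of necessity.* The EVI flow exists on all of $\mathcal P(X)$, so $\mathsf E$ is $\lambda$-convex along every geodesic [DaS08]. Let $\mu_{1/2}$ be an $\mathsf{HK}$ midpoint of $\mu_0,\mu_1\in\mathcal P(X)$, and let $h=\mathsf{HK}(\mu_0,\mu_1)$. By [LaM19], $\mu_{1/2}$ has mass $m=1-h^2/4$, and $\mu_{1/2}/m$ is an $\mathsf{SHK}$ midpoint. Hence

$$\mathsf E(\mu_{1/2}/m)\le\tfrac12\mathsf E(\mu_0)+\tfrac12\mathsf E(\mu_1)+Ch^2.\tag{A.1}$$

We have $\mathsf E(\mu_{1/2})\le m\,\mathsf E(\mu_{1/2}/m)$, and $\mathsf E$ is bounded below on $\mathcal P(X)$. So (A.1) also holds with $\mathsf E(\mu_{1/2})$ on the left.

We use the following test geodesics. Let $a>0$ be smooth near $\operatorname{supp}\mu_0$, and form $(\mathbf T_t,q_t)$ from $1+t(a-1)$ by (3.1). Suppose that for each $x\in\operatorname{supp}\mu_0$,

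$$x\ \text{ minimizes }\ a/\cos_+^2|\cdot-\mathbf T_1(x)|\ \text{ on }\operatorname{supp}\mu_0.\tag{A.2}$$

Then $(\mathbf T_1,q_1)$ is optimal by the duality (2.3). The curves $t\mapsto(\mathbf T_t(x),q_t(x))$ are geodesics of the cone over $X$. So $\mu_t=(\mathbf T_t)_\#(q_t^2\mu_0)$ is an $\mathsf{HK}$ geodesic. Fix disjoint closed balls $U_1,U_2,U_3\subset\operatorname{int}X$ and a small $\eta>0$ depending only on them.

**Step 1: $E'_\infty<\infty$.** Let $\mu_0$ put mass $\frac14$ uniformly on each of $U_1$ and $U_2$, and mass $\frac12$ with a large density $c$ on a ball inside $U_3$. Let $a$ equal $\sqrt{1+\eta}$, $\sqrt{1-\eta}$ and $1$ on the three balls.

Then (A.2) holds, $\mu_1\in\mathcal P(X)$, and $m<1$ does not depend on $c$. So (A.1) gives $(E(c/m)-E(c))/c\le C$ for all large $c$. Hence $E'_\infty<\infty$.

**Step 2: Convexity of $N_E+\Lambda\gamma^2$.** Fix $c>0$ and $|\alpha|,|\beta|\le\eta$. On the ball $U^\epsilon$ of radius $\epsilon$ about the centre $\bar x$ of $U_1$, let $\mu_0$ have density $c$ and let $a=1+\alpha+\beta|x-\bar x|^2$.

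Place the remaining mass on a ball inside $U_2$, with a fixed density at which $E$ is differentiable. There let $a=1+O(\epsilon^d)$ be the constant for which $\mu_1\in\mathcal P(X)$.

Condition (A.2) holds between the two balls because $a$ is close to $1$. It holds within $U^\epsilon$ because $\frac12\log a-\log\cos|\cdot-\mathbf T_1(x)|$ is convex there and has a critical point at $x$.

As $\epsilon\to0$, we have $q_t\to1+t\alpha$ and $q_tD\mathbf T_t\to(1+t\alpha+t\beta)I$ uniformly on $U^\epsilon$. Also $h^2/|U^\epsilon|\to c\alpha^2$. The second ball contributes $o(\epsilon^d)$ to $\mathsf E(\mu_{1/2})-\frac12\mathsf E(\mu_0)-\frac12\mathsf E(\mu_1)$. Dividing by $|U^\epsilon|$, we find that

$$n(t)=N_E\big(\sqrt c\,(1+t\alpha+t\beta),\ \sqrt c\,(1+t\alpha)\big)$$

satisfies $n(\frac12)\le\frac12n(0)+\frac12n(1)+Cc\alpha^2$, with $C$ independent of $c,\alpha,\beta$.

Thus $N_E+4C\gamma^2$ satisfies the midpoint inequality on all short segments starting on the diagonal. The linear maps $(\rho,\gamma)\mapsto(t^{1+2/d}\rho,t\gamma)$ multiply this function by $t^2$, and they move the diagonal through every point. So the function is locally midpoint convex. Being continuous, it is convex, and the criterion of [LMS23] applies. ∎
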